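\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conjrecall}{Conjecture \ref{conj}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notconv}[theorem]{Convention}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Pro}{\mathbb P}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\lcm}{lcm}

\title{The index of the Tschirnhaus complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1\le k<n$, let $\iota(n,k)$ be the greatest common divisor of the degrees of the field extensions over which a Tschirnhaus transformation removes the first $k$ coefficients of the general polynomial of degree $n$. We prove that the classical bound $k!$ is optimal up to a divisor of $\lcm(1,\dots,n)$. We give a closed formula, in terms of the digits of $n$ and $k$, which computes $\iota(n,k)$ at every prime $p$ with $2p^4>k$, at all primes when $k<256$, and always up to a factor $\exp(O(k^{1/4}))$. We end with tables and examples, and we conjecture that the formula has no exceptions.
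\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and outline of the argument}
The purpose of this paper is to determine how large an auxiliary field extension is needed to remove the first $k$ terms from the general equation of degree $n$.

Let $K=\C(a_1,\dots,a_n)$, and let $x_1,\dots,x_n$ be the roots of $x^n+a_1x^{n-1}+\dots+a_n$. A \emph{Tschirnhaus transformation} over a finite extension $K'/K$ is a polynomial $T\in K'[x]$ of degree less than $n$ which takes distinct values at the roots. We say that $K'$ \emph{removes $k$ terms} if $T$ can be chosen so that
\[
\prod_{j=1}^n\bigl(x-T(x_j)\bigr)=x^n+c_{k+1}x^{n-k-1}+\dots+c_n .
\]
Define $\iota(n,k)$ to be the greatest common divisor of the degrees $[K':K]$ of all extensions that remove $k$ terms. The coefficients of $T$ must satisfy equations of degrees $1,2,\dots,k$, and accordingly $\iota(n,k)$ divides $k!$.

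For a prime $p$, write $v_p$ for the $p$-adic valuation and $s_p$ for the sum of the digits in base $p$. Put $n_b=\lfloor n/p^b\rfloor$ and $k_b=\lfloor k/p^b\rfloor$. Call $b\geq 0$ \emph{admissible} if $n_b>k_b$, and for such $b$ set
\begin{equation}\label{eq:tU}
t_b=\max\left\{0,\left\lceil\frac{k_b+1-s_p(n_b)}{p-1}\right\rceil\right\},\qquad
U_b=t_b+(k_b+1)\frac{p^b-1}{p-1}-b .
\end{equation}
Let $\Phi(n,k)$ be the positive integer whose valuation at each prime $p$ is
\begin{equation}\label{eq:Phi}
v_p(\Phi(n,k))=\min\Bigl\{v_p(k!),\ \min_{b\text{ admissible}}U_b\Bigr\}.
\end{equation}

\begin{maintheorem}[Thm.~\ref{thm:factorial}, Cor.~\ref{cor:primes}, Thm.~\ref{thm:exact}]
Let $1\le k<n$.
\begin{enumerate}
\item The integer $k!/\iota(n,k)$ divides $\lcm(1,\dots,n)$. More precisely, for every prime $p$,
\[
0\ \le\ v_p(k!)-v_p(\iota(n,k))\ \le\ \max\left\{0,\frac{s_p(n)-2}{p-1}\right\}.
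\]
\item A prime $p$ divides $\iota(n,k)$ if and only if $p\le k$ and $s_p(n)\le k$.
\item The integer $\iota(n,k)$ divides $\Phi(n,k)$, and the two have the same valuation at every prime $p$ with $2p^4>k$. If $k<256$, then
\[
\iota(n,k)=\Phi(n,k).
\]
For arbitrary $k$, the quotient $\Phi(n,k)/\iota(n,k)$ is at most $\exp(O(k^{1/4}))$, uniformly in $n$.
\end{enumerate}
\end{maintheorem}

The least degree of an extension removing $k$ terms is a multiple of $\iota(n,k)$, so we also obtain its order of growth. It lies between $k!/(C\log n)^k$ and $k!$ for an absolute constant $C$, and it equals $k!\,e^{-O(k)}$ when $n$ is bounded by a fixed power of $k$ (Corollary~\ref{cor:growth}).

The proof has three steps. We first replace field extensions by complex subvarieties. The extensions in question correspond to points on a twisted form of the complete intersection
\[
X_{n,k}=\{\sigma_1=\dots=\sigma_k=0\}\subset\Pro^{n-1},
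\]
where the $\sigma_j$ are the elementary symmetric polynomials. Their degrees are therefore degrees of classes in an integral $S_n$-equivariant Chow group. We stratify by coincidences among the coordinates and use excision. The outcome, Theorem~\ref{thm:index}, holds for \emph{any} $S_n$-invariant closed subset $X\subset \Pro^{n-1}$: the index of the twisted form of $X$ is the greatest common divisor of the degrees of the invariant subvarieties of $X$.

In the second step we fix $p$ and discard most of these subvarieties. Cutting by a polynomial $\sigma_j$ with $p\nmid j$ does not change the valuation of a degree. This leaves finite orbits, and subvarieties on which all such $\sigma_j$ vanish. The latter come from subvarieties of $X_{\lfloor n/p\rfloor,\lfloor k/p\rfloor}$ by extracting $p$-th roots of the coordinates, and this operation raises the valuation of the degree by at least $\lfloor k/p\rfloor$. Iteration produces the terms of Legendre's formula for $v_p(k!)$ one at a time.

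The last step compares the resulting lower bound with the sizes of explicit orbits. At this point we need the Lefschetz hyperplane theorem, which only controls subvarieties above the middle dimension. For this reason, when $k\ge256$ and $2p^4\le k$, our upper and lower bounds for $v_p(\iota(n,k))$ may differ, by at most $\log_pk$. We have not been able to close this gap.

\begin{conjrecall}
For all $1\le k<n$, one has $\iota(n,k)=\Phi(n,k)$.
\end{conjrecall}

\subsection{History, context, and related work}
Tschirnhaus \cite{Tsc} introduced his transformations in 1683, hoping to solve every equation by removing all of its intermediate terms. Lagrange \cite{Lag} pointed out that this leads to an auxiliary equation of degree $(n-1)!$. The same count gives $k!$ for the removal of $k$ terms. Bring, Jerrard, Hamilton, Sylvester and Hilbert later found ways of breaking the auxiliary problem into simpler steps. We refer to Wolfson \cite{Wol} for this history, and for the geometry of the twisted forms of $X_{n,k}$, which he calls Tschirnhaus complete intersections. They are a standard tool for bounding resolvent degree from above; see \cite{RS} for recent progress on that problem.

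The opposite question is which auxiliary quantities are unavoidable. It goes back to the work of Kronecker and Klein on accessory irrationalities for the quintic \cite{Kle}, and Buhler and Reichstein took it up in their work on essential dimension \cite{BR97,BR99}. Most results on prescribed vanishing coefficients concern the problem of Hermite and Joubert, which asks for $c_1=c_3=0$, and its variants. Reichstein \cite{Rei99} found obstructions when $n$ is a power of a prime $p$ or a sum of two distinct powers of $p$. Reichstein and Youssin \cite{RY02} derived such obstructions from fixed points of abelian subgroups of $S_n$. The case where the first $p$ power sums vanish is discussed in \cite{Rei14}. Brassil and Reichstein \cite{BrR} gave a necessary and sufficient condition for the first and the $p$-th power sums to be removable over an extension of degree prime to $p$; see also \cite{Ngu}.

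These results decide whether a given prime must divide the degree of the extension. Part (2) of the Main Theorem is a statement of the same kind, and the use of points that are constant on blocks of $p$-power size, in Section~\ref{sec:orbits}, follows \cite{BrR}. Parts (1) and (3) concern the power to which the prime must occur. To our knowledge, no lower bound growing faster than exponentially in $k$ was known. We show in Remark~\ref{rmk:abelian} that abelian $p$-subgroups cannot give such a bound when $n>k^2$. Extensions of bounded degree have recently been studied by Farb and Wolfson \cite{FW} and by Shukla \cite{Shu}, for the different problem of lowering essential dimension.

Our main tool is the equivariant intersection theory of Edidin and Graham \cite{EG}. Covering the strata of a space by proper equivariant maps and applying excision is a familiar method in that theory; see for instance \cite{Vis}.

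We work over $\C$. The lower bounds hold over any field $F$ of characteristic zero. Indeed, one may assume that $F$ is finitely generated and embed it in $\C$. An extension of $F(a_1,\dots,a_n)$ of degree $N$ removing $k$ terms then gives extensions of $K$ removing $k$ terms, whose degrees add up to $N$.

\subsection{Notation}
The group $S_n$ permutes the coordinates $y_1,\dots,y_n$ of $V=\C^n$ and of $\Pro^{n-1}=\Pro(V)$. We allow $k=0$ in the definition of $X_{n,k}$, so that $X_{n,0}=\Pro^{n-1}$. The \emph{index} of a scheme of finite type over a field is the greatest common divisor of the degrees of its closed points. If a finite group $G$ acts on a scheme, a \emph{$G$-subvariety} is a nonempty reduced invariant closed subscheme whose irreducible components are permuted transitively by $G$.

\begin{notconv}
From Section~\ref{sec:reduce} on, a prime $p$ is fixed, and we write $v$ and $s$ for $v_p$ and $s_p$. We use Legendre's formula in both of its forms:
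\begin{equation}\label{eq:legendre}
v(m!)=\lfloor m/p\rfloor+v(\lfloor m/p\rfloor!)=\frac{m-s(m)}{p-1}.
\end{equation}
\end{notconv}

Table~\ref{tab:not} lists the symbols that are used in more than one section.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
$n_i,\ k_i$ & $\lfloor n/p^i\rfloor,\ \lfloor k/p^i\rfloor$\\
$X^{\tw}$ & the twisted form of $X$ over $K$\\
$W(\mu;k)$ & the weighted analogue of $X_{n,k}$, see Lemma \ref{lem:vandermonde}\\
$\ell(Z)$ & number of distinct nonzero coordinates of a general point of $Z$\\
$D(Z),\ c(Z)$ & $\ell(Z)-k-1$ and $D(Z)-\dim Z$, for $Z\subset X_{n,k}$\\
$M_b\le L_b\le U_b$ & bounds for valuations of degrees, see \eqref{eq:MLU}
\end{tabular}
\medskip
\caption{Frequently used symbols.}\label{tab:not}
\end{table}

\section{A Geometric Description of $\iota(n,k)$}

By Newton's identities, $X_{n,k}$ is also defined by the first $k$ power sums. We need a version with multiplicities. For $X_{n,k}$ itself, the following argument appears in \cite[Lemmas 9.3 and 9.4]{RY00}.

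\begin{lemma}\label{lem:vandermonde}
Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a tuple of positive integers, let $k\ge0$, and let $W(\mu;k)\subset\Pro^{\ell-1}$ be the subscheme defined by
\[
\mu_1w_1^j+\dots+\mu_\ell w_\ell^j=0,\qquad 1\le j\le k .
\]
The coordinates of any point of $W(\mu;k)$ take at least $k+1$ distinct nonzero values. In particular $W(\mu;k)$ is empty if $\ell\le k$. If $\ell>k$, it is a smooth complete intersection of dimension $\ell-k-1$ and degree $k!$.
\end{lemma}

\begin{proof}
Suppose that the distinct nonzero values are $u_1,\dots,u_r$, with $1\le r\le k$. Collecting terms, we find positive integers $\nu_i$ such that $\sum_i\nu_iu_i^j=0$ for $1\le j\le r$. This is impossible, because the matrix $(u_i^j)$ is invertible.

Up to rescaling rows and columns, the Jacobian matrix of the equations is $(w_i^{j-1})$. It has rank $k$ wherever the coordinates take at least $k$ values, hence at every point of $W(\mu;k)$. Finally, $k$ hypersurfaces in $\Pro^{\ell-1}$ have a common point when $\ell>k$.
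\end{proof}

Let $V^\circ\subset V$ be the open set of vectors with distinct coordinates, and identify $K$ with the function field of $V^\circ/S_n$.

\begin{defi}
Let $X\subset\Pro^{n-1}$ be an $S_n$-invariant reduced closed subscheme. Its \emph{twisted form} $X^{\tw}$ is the generic fiber of $(V^\circ\times X)/S_n\to V^\circ/S_n$.
\end{defi}

Let $\mathcal P$ be the projective space of nonzero polynomials $T$ of degree less than $n$, with the trivial action of $S_n$. By Lagrange interpolation, the map
\[
V^\circ\times\mathcal P\to V^\circ\times\Pro^{n-1},\qquad (x,T)\mapsto\bigl(x,[T(x_1):\dots:T(x_n)]\bigr),
\]
is an equivariant isomorphism which is linear on fibers. Hence $X^{\tw}$ is the closed subscheme of $\mathcal P_K\cong\Pro^{n-1}_K$ consisting of those $T$ for which $[T(x_1):\dots:T(x_n)]$ lies in $X$. Over $\overline K$ it is projectively equivalent to $X$.

\begin{propos}\label{prop:iota}
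The integer $\iota(n,k)$ is the index of $X_{n,k}^{\tw}$. There is an extension of degree at most $k!$ that removes $k$ terms.
\end{propos}

\begin{proof}
An extension $K'$ removes $k$ terms precisely when there is a $K'$-point in the open subset $\Omega\subset X_{n,k}^{\tw}$ where the values $T(x_j)$ are distinct. Thus $\iota(n,k)$ is the index of $\Omega$. The locus in $X_{n,k}$ where two given coordinates agree is a copy of $W((2,1,\dots,1);k)$. By Lemma~\ref{lem:vandermonde}, $X_{n,k}^{\tw}$ is smooth and $\Omega$ is dense in it.

A dense open subset of a smooth projective scheme has the same index as the whole scheme. To see this, pass through any closed point outside the open subset an integral curve which is regular at that point and meets the open subset. On the normalization of the curve, the point is linearly equivalent to a divisor lying over the open subset.

For the last claim, a general $K$-linear subspace of dimension $k$ meets $X_{n,k}^{\tw}$ in a finite scheme of degree $k!$ contained in $\Omega$.
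\end{proof}

\section{Generators for the Ideal of Degrees}

The aim of this section is the following result, which applies to any homogeneous conditions on the coefficients of the transformed polynomial.

\begin{theorem}\label{thm:index}
Let $X\subset\Pro^{n-1}$ be a nonempty $S_n$-invariant reduced closed subscheme. The index of $X^{\tw}$ is the greatest common divisor of the degrees of the $S_n$-subvarieties of $X$.
\end{theorem}

We use the equivariant Chow groups $A_i^G(Y)$ of \cite{EG}. They are indexed so that an invariant cycle of dimension $i$ has a class in $A_i^G(Y)$. For a finite group $G$ and a projective $G$-scheme $Y$, let $I(G,Y)\subset\Z$ be the image of the degree map
\[
A_0^G(Y)\to A_0(Y)\to\Z ,
\]
where the first arrow forgets the action. We need three formal properties.

\begin{enumerate}
\item[(P1)] A homomorphism $H\to G$ induces a map $A_*^G(Y)\to A_*^H(Y)$ compatible with forgetting the action. Hence $I(G,Y)\subset I(H,Y)$.
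\item[(P2)] If $H\subset G$ and $Y$ is an $H$-scheme, then $A_*^G(G\times^HY)=A_*^H(Y)$. Hence $I(G,G\times^HY)=[G:H]\,I(H,Y)$.
\item[(P3)] For an equivariant morphism $Y'\to Y$ of projective schemes, push-forward gives $I(G,Y')\subset I(G,Y)$. If the morphism is an isomorphism over an invariant open set $Y^\circ$, then the excision sequence gives
\[
I(G,Y)=I(G,Y')+I(G,Y\smallsetminus Y^\circ).
\]
\end{enumerate}

We also use \cite[Theorem 2.1]{Bri}: for a scheme $B$ with an action of $\G_m$, the group $A_*^{\G_m}(B)$ is generated, as a module over $A^*_{\G_m}=\Z[h]$, by the classes of the invariant subvarieties of $B$.

\begin{lemma}\label{lem:free}
Let $\Gamma\subset S_n$ be a subgroup, $Z\subset\Pro^{n-1}$ a $\Gamma$-invariant closed subvariety, and $Z^\circ\subset Z$ an invariant open subset. Assume that $\Gamma$ acts freely on the cone $\widehat Z^\circ\subset V\smallsetminus0$ over $Z^\circ$. Then $I(\Gamma,Z)$ is generated by $I(\Gamma,Z\smallsetminus Z^\circ)$ and the degrees of the $\Gamma$-subvarieties of $Z$ that meet $Z^\circ$.
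\end{lemma}

\begin{proof}
The groups $\Gamma$ and $\G_m$ have commuting free actions on $\widehat Z^\circ$. Therefore
\[
A_i^\Gamma(Z^\circ)\cong A_{i+1}^{\Gamma\times\G_m}(\widehat Z^\circ)\cong A_{i+1}^{\G_m}(\widehat Z^\circ/\Gamma).
\]
Under these isomorphisms $h$ acts, up to sign, as the equivariant hyperplane class. The invariant subvarieties of $\widehat Z^\circ/\Gamma$ correspond to the $\Gamma$-subvarieties of $Z^\circ$.

By Brion's theorem and excision, $A_0^\Gamma(Z)$ is generated by the image of $A_0^\Gamma(Z\smallsetminus Z^\circ)$ and the classes $h^{\dim Y}\cap[Y]$, where $Y$ is a $\Gamma$-subvariety of $Z$ meeting $Z^\circ$. Such a class has degree $\pm\deg Y$.
\end{proof}

The action of $S_n$ on the cone over $X$ is usually far from free. However, each stabilizer is a split subgroup of the group preserving the corresponding stratum. This allows us to ignore the stabilizers when computing degrees.

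\begin{proof}[Proof of Theorem \ref{thm:index}]
Put $G=S_n$, and let $J(X)\subset\Z$ be the ideal generated by the degrees of the $G$-subvarieties of $X$. If $Y$ is one of them, then $Y^{\tw}\subset\Pro^{n-1}_K$ has pure dimension and degree $\deg Y$. A general linear section of it is a zero-cycle of degree $\deg Y$ on $X^{\tw}$. So the index divides every element of $J(X)$.

Conversely, consider a closed point of $X^{\tw}$ of degree $N$. The closure of its preimage in $V\times X$ is an invariant cycle of dimension $n$, which has degree $N$ over $V$. By homotopy invariance, its class in $A_n^G(V\times X)$ is the pull-back of a class $\alpha\in A_0^G(X)$. Forgetting the action and pushing forward to $V$ shows that $\deg\alpha=N$. It is thus enough to prove
\begin{equation}\label{eq:IJ}
I(G,X)\subset J(X).
\end{equation}
We argue by noetherian induction, the empty case being trivial.

Let $Z$ be an irreducible component of $X$, and let $H\subset G$ be its stabilizer. Let $\pi$ be the partition of $\{1,\dots,n\}$ which records the coordinates that agree at a general point of $Z$. The Young subgroup $S_\pi$, consisting of the permutations that preserve each block, acts trivially on $Z$. So $S_\pi\subset H$.

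The group $H$ permutes the blocks of $\pi$. Every permutation which does so is uniquely the product of an element of $S_\pi$ and a permutation that maps each block increasingly onto a block. The permutations of the second kind form a group, and we let $\Gamma$ be its intersection with $H$. Then
\[
H=S_\pi\rtimes\Gamma .
\]
Applying (P1) to the homomorphisms $\Gamma\to H$ and $H\to\Gamma$, we obtain
\begin{equation}\label{eq:split}
I(H,Y)=I(\Gamma,Y)\quad\text{for every $H$-invariant closed subset } Y\subset Z.
\end{equation}

Let $Z^\circ\subset Z$ consist of the points whose partition is exactly $\pi$ and which lie on no other component of $X$. It is $H$-invariant, nonempty and open in $X$. Put $\partial Z=Z\smallsetminus Z^\circ$ and $X'=X\smallsetminus G\cdot Z^\circ$. The map $G\times^HZ\to X$ is an isomorphism over $G\cdot Z^\circ$, and it sends $G\times^H\partial Z$ into $X'$. From (P2), (P3) and \eqref{eq:split} we get
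\begin{equation}\label{eq:envelope}
I(G,X)=[G:H]\,I(\Gamma,Z)+I(G,X'),\qquad [G:H]\,I(\Gamma,\partial Z)\subset I(G,X').
\end{equation}

The stabilizer in $G$ of a vector of $\widehat Z^\circ$ is $S_\pi$, which meets $\Gamma$ trivially. So Lemma~\ref{lem:free} applies. If $Y\subset Z$ is a $\Gamma$-subvariety meeting $Z^\circ$, then $Y$ is $H$-invariant and all of its components meet $Z^\circ$. Since the $[G:H]$ translates of $Z^\circ$ are disjoint,
\[
[G:H]\deg Y=\deg(G\cdot Y)\in J(X).
\]
Together with \eqref{eq:envelope}, this shows that $I(G,X)\subset J(X)+I(G,X')$. By induction $I(G,X')\subset J(X')\subset J(X)$, which proves \eqref{eq:IJ}.
\end{proof}

\section{Reducing the Set of Generators}\label{sec:reduce}

In this section $0\le k<n$, and $Z$ is an $S_n$-subvariety of $X_{n,k}$ of dimension $d$. We show how to bound $v(\deg Z)$ from below in terms of simpler subvarieties.

Suppose that the coordinates of a general point of $Z$ take $\ell=\ell(Z)$ distinct nonzero values, with multiplicities $\mu_1,\dots,\mu_\ell$. Let $\mu_0\ge0$ be the number of coordinates which are zero. Set
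\[
D(Z)=\ell(Z)-k-1,\qquad c(Z)=D(Z)-d .
\]

\begin{lemma}\label{lem:lefschetz}
We have $c(Z)\ge0$. If $2c(Z)<D(Z)$, then $k!$ divides $\deg Z$.
\end{lemma}

\begin{proof}
Each component of $Z$ lies in a linear subspace $\Pro^{\ell-1}\subset\Pro^{n-1}$ which meets $X_{n,k}$ in $W=W(\mu;k)$. By Lemma~\ref{lem:vandermonde}, $W$ is a smooth complete intersection of dimension $D(Z)$ and degree $k!$. The component has codimension $c=c(Z)$ in $W$, so $c\geq 0$. If $2c<\dim W$, the Lefschetz hyperplane theorem says that $H^{2c}(W,\Z)$ is generated by the $c$-th power of the hyperplane class. The degree of the component is then a multiple of $k!$.
\end{proof}

Let $R_n=\C[\sigma_1,\dots,\sigma_n]$, graded by $\deg\sigma_j=j$. The $S_n$-subvarieties of $\Pro^{n-1}$ correspond to the homogeneous prime ideals of $R_n$ other than $(\sigma_1,\dots,\sigma_n)$. Let $A_Z$ be the quotient of $R_n$ by the ideal of $Z$, and define
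\[
e(Z)=\lim_{z\to1}\,(1-z)^{d+1}\sum_{j\ge0}\dim (A_Z)_j\,z^j .
\]

\begin{lemma}\label{lem:degree}
We have
\[
\deg Z=\frac{n!}{\mu_0!\,\mu_1!\cdots\mu_\ell!}\;e(Z).
\]
If $Z$ is the orbit of a point $[y]$, then $e(Z)=1/r$, where $r=\gcd\{j:\sigma_j(y)\neq0\}$.
\end{lemma}

\begin{proof}
The homogeneous coordinate ring of $Z$ is a finite graded module over the domain $A_Z$, which is its ring of invariants. Its rank is the size of the orbit of a general vector in the cone over $Z$, namely the multinomial coefficient in the statement. Comparing the leading terms of the two Hilbert series at $z=1$ gives the formula.

For an orbit, $A_Z$ is the subring of $\C[u]$ generated by the elements $\sigma_j(y)u^j$. In large degree, its graded pieces have dimension one in degrees divisible by $r$, and vanish otherwise.
\end{proof}

\begin{defi}
We say that $Z$ is \emph{$p$-cyclic} if $\sigma_j$ vanishes on $Z$ for every $j$ not divisible by $p$.
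\end{defi}

\begin{lemma}\label{lem:cut}
There is an $S_n$-subvariety $Z^*\subset Z$, with $v(\deg Z^*)\le v(\deg Z)$, which is either $p$-cyclic or a finite orbit.
\end{lemma}

\begin{proof}
Suppose that $d>0$ and that $\sigma_j$ is nonzero in $A_Z$ for some $j$ prime to $p$. Then $\sigma_j$ vanishes on no component of $Z$. Its divisor on $Z$ is an invariant cycle of degree $j\deg Z$, and so it is an integral combination of $S_n$-subvarieties of dimension $d-1$. The degree of one of them has valuation at most $v(j\deg Z)=v(\deg Z)$. We conclude by induction on $d$.
\end{proof}

We treat the two possible outcomes in turn.

\begin{lemma}\label{lem:orbit}
If $Z$ is a finite orbit which is not $p$-cyclic, then
\[
v(\deg Z)\ge\max\left\{0,\left\lceil\frac{k+1-s(n)}{p-1}\right\rceil\right\}.
\]
\end{lemma}

\begin{proof}
Here the integer $r$ of Lemma~\ref{lem:degree} is prime to $p$. By \eqref{eq:legendre},
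\[
(p-1)\,v(\deg Z)=s(\mu_0)+\dots+s(\mu_\ell)-s(n)\ge\ell-s(n),
\]
and $\ell\ge k+1$ by Lemma~\ref{lem:vandermonde}. The claim follows because $v(\deg Z)$ is a nonnegative integer.
\end{proof}

\begin{propos}\label{prop:descent}
If $Z$ is $p$-cyclic, then $n_1>k_1$, and there is an $S_{n_1}$-subvariety $Z'\subset X_{n_1,k_1}$ such that $\dim Z'=\dim Z$, $\ell(Z)=p\,\ell(Z')$ and
\[
v(\deg Z)\ \ge\ k_1+c(Z')+v(\deg Z').
\]
\end{propos}

\begin{proof}
For $[y]\in Z$, the polynomial $\prod_i(1-y_iz)$ is a nonconstant polynomial in $z^p$. Hence $n_1\ge1$, and we can write
\begin{equation}\label{eq:roots}
\prod_{i=1}^n(1-y_iz)=\prod_{i=1}^{n_1}(1-w_iz^p).
\end{equation}
Let $Z'$ be the set of points $[w]$ that arise in this way. Its ideal is the image of the ideal of $Z$ under the surjection $R_n\to R_{n_1}$ which sends $\sigma_{pj}$ to $(-1)^{(p-1)j}\sigma_j$ and the other generators to zero. The kernel of this surjection lies in the ideal of $Z$. So $Z'$ is an $S_{n_1}$-subvariety of $X_{n_1,k_1}$, which in particular forces $n_1>k_1$. Moreover $A_Z$ is $A_{Z'}$ with all degrees multiplied by $p$. It follows that $\dim Z'=d$ and
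\[
e(Z)=p^{-(d+1)}e(Z').
\]

Let $\nu_0,\nu_1,\dots,\nu_{\ell'}$ be the multiplicities attached to $Z'$, where $\ell'=\ell(Z')$. By \eqref{eq:roots}, the nonzero $y_i$ are the $p$-th roots of the nonzero $w_i$. Thus the list $\mu_1,\dots,\mu_\ell$ consists of $\nu_1,\dots,\nu_{\ell'}$, each repeated $p$ times, and $\lfloor\mu_0/p\rfloor=\nu_0$. Lemma~\ref{lem:degree} and \eqref{eq:legendre} now give
\begin{align*}
v(\deg Z)-v(\deg Z')
&=v\!\left(\frac{n!}{n_1!}\right)-v\!\left(\frac{\mu_0!}{\nu_0!}\right)-(p-1)\sum_{j=1}^{\ell'}v(\nu_j!)-(d+1)\\
&=n_1-\nu_0-\sum_{j=1}^{\ell'}\bigl(\nu_j-s(\nu_j)\bigr)-(d+1)\\
&=\sum_{j=1}^{\ell'}s(\nu_j)-(d+1).
\end{align*}
The last expression is at least $\ell'-d-1=k_1+c(Z')$.
\end{proof}

\section{Degrees of Finite Orbits}\label{sec:orbits}

We return to $1\le k<n$ and construct the orbits which give the upper bound in the Main Theorem.

\begin{theorem}\label{thm:upper}
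For each admissible $b$, there is an orbit $Z\subset X_{n,k}$ with $v(\deg Z)\le U_b$. Consequently $\iota(n,k)$ divides $\Phi(n,k)$.
\end{theorem}

\begin{proof}
Put $q=p^b$, $m=k_b+1$ and $N=s(n_b)+(p-1)t_b$. By \eqref{eq:tU}, $N$ is the least integer that is at least $\max\{m,s(n_b)\}$ and congruent to $s(n_b)$ modulo $p-1$. The integer $n_b$ has both of these properties, so $m\le N\le n_b$.

The expansion of $n_b$ in base $p$ writes it as a sum of $s(n_b)$ powers of $p$. Replacing a summand larger than $1$ by $p$ equal parts adds $p-1$ to the number of summands. After $t_b$ such replacements, $n_b$ is a sum of $N$ powers of $p$. Let $\mu=(\mu_1,\dots,\mu_m)$ consist of $m$ of them, and put $\mu_0=n-q(\mu_1+\dots+\mu_m)$. Then $\mu_0$ is the sum of $n-qn_b$ and of $N-m$ powers of $p$. Since $s$ is subadditive,
\begin{equation}\label{eq:mu0}
s(\mu_0)\le s(n)-s(n_b)+N-m=s(n)+(p-1)t_b-m .
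\end{equation}

By Lemma~\ref{lem:vandermonde}, there is a point $[w]\in W(\mu;k_b)$, and its $m$ coordinates are distinct and nonzero. Form a vector $y\in V$ by taking $\mu_j$ copies of each $q$-th root of $w_j$, for $1\le j\le m$, together with $\mu_0$ zeros. Then
\[
\prod_{i=1}^n(1-y_iz)=\prod_{j=1}^m(1-w_jz^q)^{\mu_j}\equiv1\pmod{z^{qm}} .
\]
Since $qm>k$, the point $[y]$ lies on $X_{n,k}$. Let $Z$ be its orbit. The integer $r$ of Lemma~\ref{lem:degree} is divisible by $q$. So \eqref{eq:legendre} and \eqref{eq:mu0} give
\[
v(\deg Z)\le\frac{qm+s(\mu_0)-s(n)}{p-1}-b\le m\,\frac{q-1}{p-1}+t_b-b=U_b .
\]

By Proposition~\ref{prop:iota} and Theorem~\ref{thm:index}, $\iota(n,k)$ divides the size of every orbit. It also divides $\deg X_{n,k}=k!$. Hence it divides $\Phi(n,k)$.
\end{proof}

\section{Degrees of Invariant Subvarieties}

We now iterate the reductions of Section~\ref{sec:reduce}. For an admissible $b$ and $1\le i\le b$, put
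\[
d_{i,b}=p^{b-i}(k_b+1)-k_i-1 .
\]
Let $k=\sum_j\kappa_jp^j$ be the expansion of $k$ in base $p$. Then
\begin{equation}\label{eq:digits}
d_{i,b}=\sum_{j=i}^{b-1}(p-1-\kappa_j)\,p^{j-i},
\end{equation}
so that $d_{1,b}\ge d_{2,b}\ge\dots\ge d_{b,b}=0$. Consider the three integers
\begin{equation}\label{eq:MLU}
M_b=t_b+\sum_{i=1}^bk_i,\qquad L_b=M_b+\sum_{i=1}^b\left\lceil\frac{d_{i,b}}2\right\rceil,\qquad U_b=M_b+\sum_{i=1}^bd_{i,b}.
\end{equation}
Summing a geometric series shows that the last one agrees with \eqref{eq:tU}.

\begin{theorem}\label{thm:lower}
For every prime $p$,
\[
v(\iota(n,k))\ \ge\ \min\Bigl\{v(k!),\ \min_{b\text{ admissible}}L_b\Bigr\}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:iota} and Theorem~\ref{thm:index}, it suffices to prove the same bound for $v(\deg Z)$, where $Z$ is any $S_n$-subvariety of $X_{n,k}$.

Put $Z_0=Z$. Given $Z_i\subset X_{n_i,k_i}$, choose $Z_i^*\subset Z_i$ by Lemma~\ref{lem:cut}. If $Z_i^*$ is $p$-cyclic, let $Z_{i+1}=(Z_i^*)'$ be given by Proposition~\ref{prop:descent}; otherwise stop. The positive integers $n_i$ decrease, so the process stops at some index $b$. This index is admissible, and $Z_b^*$ is a finite orbit which is not $p$-cyclic. For $0\le a\le b$ we have
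\begin{equation}\label{eq:chain}
v(\deg Z)\ \ge\ \sum_{i=1}^a\bigl(k_i+c(Z_i)\bigr)+v(\deg Z_a),
\end{equation}
and Lemma~\ref{lem:orbit} gives $v(\deg Z_b)\ge v(\deg Z_b^*)\ge t_b$.

The number of distinct nonzero coordinates cannot increase under specialization. Hence $\ell(Z_i)\ge\ell(Z_i^*)=p\,\ell(Z_{i+1})$ for $i<b$. Also $\ell(Z_b)\ge k_b+1$. Therefore
\begin{equation}\label{eq:D}
D(Z_i)=\ell(Z_i)-k_i-1\ \ge\ d_{i,b},\qquad 1\le i\le b .
\end{equation}

Suppose first that $2c(Z_a)<D(Z_a)$ for some $1\le a\le b$. By Lemma~\ref{lem:lefschetz}, $k_a!$ divides $\deg Z_a$. Then \eqref{eq:chain} and \eqref{eq:legendre} give
\[
v(\deg Z)\ge k_1+\dots+k_a+v(k_a!)=v(k!).
\]
Otherwise \eqref{eq:D} shows that $c(Z_i)\ge\lceil d_{i,b}/2\rceil$ for all $1\le i\le b$. In this case \eqref{eq:chain}, with $a=b$, gives $v(\deg Z)\ge L_b$.
\end{proof}

\begin{rmk}\label{rmk:Phi}
If $Z$ is a finite orbit, then so is each $Z_i$. Thus $c(Z_i)=D(Z_i)$, and the proof gives $v(\deg Z)\ge U_b$. In view of Theorem~\ref{thm:upper}, $\Phi(n,k)$ is the greatest common divisor of $k!$ and the sizes of all $S_n$-orbits on $X_{n,k}$.
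\end{rmk}

The rest of the Main Theorem follows by comparing Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\begin{theorem}\label{thm:factorial}
For every prime $p$,
\[
0\le v(k!)-v(\iota(n,k))\le\max\left\{0,\frac{s(n)-2}{p-1}\right\}.
\]
In particular $k!/\iota(n,k)$ divides $\lcm(1,\dots,n)$, and it is prime to $p$ whenever $s(n)\le p$.
\end{theorem}

\begin{proof}
For an admissible $b$ we have $v(k!)-L_b\le v(k!)-M_b=v(k_b!)-t_b$. This is at most $0$ if $k_b=0$. If $k_b\ge1$, then
\[
v(k_b!)-t_b\le\frac{k_b-1}{p-1}-\frac{k_b+1-s(n_b)}{p-1}\le\frac{s(n)-2}{p-1}.
\]
The inequality now follows from Theorem~\ref{thm:lower}. The last fraction is less than $1$ if $s(n)\le p$. It is always less than $\lfloor\log_pn\rfloor+1$, the number of digits of $n$, and $v(\lcm(1,\dots,n))=\lfloor\log_pn\rfloor$.
\end{proof}

\begin{corol}\label{cor:primes}
A prime $p$ divides $\iota(n,k)$ if and only if $p\le k$ and $s(n)\le k$.
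\end{corol}

\begin{proof}
If $p>k$, then $v(k!)=0$. If $s(n)>k$, then $U_0=t_0=0$. In both cases $p\nmid\iota(n,k)$ by Theorem~\ref{thm:upper}. In the remaining case $v(k!)\ge1$ and $L_0=t_0\ge1$, while $L_b\ge k_1\ge1$ for $b\ge1$.
\end{proof}

\begin{corol}\label{cor:growth}
Let $N(n,k)$ be the least degree of an extension removing $k$ terms. There is an absolute constant $C$ such that, for $n\ge3$,
\[
\frac{k!}{(C\log n)^k}\le\iota(n,k)\le N(n,k)\le k!\,.
\]
If $n\le k^A$, then moreover $\iota(n,k)\ge k!/C^{Ak}$.
\end{corol}

\begin{proof}
The upper bound is in Proposition~\ref{prop:iota}. Let $1\le x\le k$, and let $\pi(x)$ be the number of primes up to $x$. By Theorem~\ref{thm:factorial}, each prime contributes a factor at most $n$ to $k!/\iota(n,k)$. For $p>x$ we use instead the bound $v_p(k!)\le k/(p-1)$. Mertens' estimate gives
\[
\log\frac{k!}{\iota(n,k)}\le\pi(x)\log n+k\sum_{x<p\le k}\frac{\log p}{p-1}\le\pi(x)\log n+k\log\frac kx+O(k).
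\]
The first lower bound is trivial if $k<\log n$, and otherwise we take $x=k/\log n$. For the second we take $x=k$ and use Chebyshev's bound $\pi(k)\log k=O(k)$.
\end{proof}

\begin{theorem}\label{thm:exact}
Suppose that $v(\iota(n,k))<v(\Phi(n,k))$. Then $k\ge\max\{2p^4,256\}$, and the two valuations differ by at most $\log_pk$. Consequently $\Phi(n,k)/\iota(n,k)\le\exp(O(k^{1/4}))$.
\end{theorem}

\begin{proof}
We begin by comparing the numbers $M_b$. If $j+1$ is admissible, then so is $j$. From $k_j=pk_{j+1}+\kappa_j$ and $s(n_j)\ge s(n_{j+1})$ we obtain
\[
\frac{k_j+1-s(n_j)}{p-1}\le\frac{k_{j+1}+1-s(n_{j+1})}{p-1}+k_{j+1}+\frac{\kappa_j}{p-1}.
\]
Hence $M_j\le M_{j+1}+\lceil\kappa_j/(p-1)\rceil$. For an admissible $b$ and $0\le a\le b$, it follows that
\begin{equation}\label{eq:compare}
M_a\le M_b+z_{a,b},\qquad\text{where } z_{a,b}=\#\{j: a\le j<b,\ \kappa_j\ne0\}.
\end{equation}

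By hypothesis and Theorem~\ref{thm:lower}, there is an admissible $b$ with
\[
L_b\le v(\iota(n,k))<v(\Phi(n,k)).
\]
Put $E=L_b-M_b=\sum_i\lceil d_{i,b}/2\rceil$. We draw three conclusions.
\begin{itemize}
\item Since $L_b<U_b$, we have $b\ge2$ and $d_{1,b}\ge2$. In particular $E\ge1$.
\item Since $L_b<U_1=M_1$, inequality \eqref{eq:compare} gives $E<z_{1,b}\le b-1$. So $b\ge3$.
\item Since $L_b<v(k!)$, we have $E<v(k_b!)$. So $k_b\ge2p$.
\end{itemize}
Therefore $k\ge2p^{b+1}\ge2p^4$. This exceeds $256$ when $p\ge5$.

Let $p=3$, and suppose that $b=3$. Then $E=1$ and $z_{1,3}=2$. The first equality forces $d_{1,3}=2$, so that $\kappa_1=0$ by \eqref{eq:digits}. This contradicts the second equality. Hence $b\ge4$ and $k\ge486$.

Let $p=2$, and suppose that $b\le5$. Since $d_{1,b}\ge2$, we have $d_{2,b}\ge1$, and so $E\ge2$. Also, one of $\kappa_1,\dots,\kappa_{b-1}$ vanishes by \eqref{eq:digits}, so $z_{1,b}\le b-2\le3$. The inequality $E<z_{1,b}$ now forces $E=2$ and $b=5$. Then $d_{1,5}=2$, which means that $(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(1,0,1,1)$. Thus $d_{1,2}=0$, and \eqref{eq:compare} gives
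\[
U_2=M_2\le M_5+2=L_5 .
\]
This contradicts $L_5<v(\Phi(n,k))$. Hence $b\ge6$ and $k\ge256$.

Finally, $v(\Phi(n,k))\le U_0=M_0\le M_b+b\le v(\iota(n,k))+b$, and $p^b\le k$. So each prime contributes a factor at most $k$ to $\Phi(n,k)/\iota(n,k)$, and only primes $p\le k^{1/4}$ contribute at all. The last claim follows from Chebyshev's bound.
\end{proof}

\section{Examples}

\subsection{The Case $k\le6$.} In this range only $U_0$ and, for $p=2$, also $U_1$ can be smaller than $v_p(k!)$. Formula \eqref{eq:Phi} gives the values in Table~\ref{tab:values}. Wherever the entry is $k!$, the least degree of an extension removing $k$ terms is exactly $k!$.

\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccccc}
$k\backslash n$ &5&6&7&8&9&10&11&12&13&14&15&16&23\\ \hline
2&2&2&1&2&2&2&1&2&1&1&1&2&1\\
3&6&6&6&2&6&6&6&6&6&2&3&2&1\\
4&24&24&12&24&24&24&12&24&12&12&6&24&2\\
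5&&120&120&120&120&120&120&120&120&12&60&120&12\\
6&&&720&720&720&720&720&720&720&720&360&720&24
\end{tabular}
\medskip
\caption{Values of $\iota(n,k)$.}\label{tab:values}
\end{table}

For instance, $X_{7,4}$ contains points with multiplicities $(2,2,1,1,1)$. Their orbits have $1260$ elements, and $\iota(7,4)=\gcd(24,1260)=12$.

The entry $\iota(14,5)=12$ shows that the levels $b>0$ are needed. At $p=2$ one has $v(5!)=U_0=3$, but $U_1=2$. The corresponding orbit consists of points with coordinates $\pm u_1,\pm u_2,\pm u_3$, of multiplicities $4$, $2$ and $1$.

\subsection{The Case $n=23$ and $k=3$.} Here $\iota(n,k)=1$, but an auxiliary extension is still needed. We use the fixed point method of \cite{RY02}. It rests on the following theorem of Koll\'ar and Szab\'o \cite[Proposition A.2]{RY00}: if a finite abelian group fixes a smooth point of a variety, then it fixes a point of every proper variety which receives an equivariant rational map from it.

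A $K$-point of $X_{23,3}^{\tw}$ would give an equivariant rational map $V\dashrightarrow X_{23,3}$. Every abelian subgroup of $S_{23}$ would then fix a point of $X_{23,3}$. Let the three factors of $(\Z/2)^4\times(\Z/2)^2\times\Z/3$ act regularly on disjoint sets of sizes $16$, $4$ and $3$. An eigenvector for this group is either constant on each of the three sets, or is supported on one of them and proportional there to a character of order $2$ or $3$. In both cases it takes at most three nonzero values. By Lemma~\ref{lem:vandermonde}, it does not define a point of $X_{23,3}$.

\begin{rmk}\label{rmk:abelian}
Applied to symmetric powers of $X_{n,k}$, the same theorem shows that $\iota(n,k)$ is divisible by the size of the smallest orbit on $X_{n,k}$ of any abelian $p$-subgroup $P\subset S_n$. When $n>k^2$, this size is at most $pk$.

Indeed, by Lemma~\ref{lem:vandermonde}, a subgroup with more than $k$ orbits on $\{1,\dots,n\}$ fixes a point of $X_{n,k}$. If $P$ itself has at most $k$ orbits, then one of them has more than $k$ elements, and a quotient of $P$ acts regularly on it. Let $q\le pk$ be the least power of $p$ exceeding $k$. Then $P$ has a subgroup of index $q$ with at least $q$ orbits. So the divisor of $\iota(n,k)$ obtained in this way is at most $\prod_{p\le k}pk=e^{O(k)}$.
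\end{rmk}

\subsection{The Case $k\ge256$.} The bounds $L_b$ and $U_b$ differ only through the factor $1/2$ in \eqref{eq:MLU}. This factor allows for subvarieties of $W(\mu;k)$ of at most half its dimension, whose degrees the Lefschetz theorem does not control. We know of no subvariety that uses this freedom to lower the index, and we propose the following statement.

\begin{conj}\label{conj}
For all $1\le k<n$, one has $\iota(n,k)=\Phi(n,k)$. Equivalently, $\iota(n,k)$ is the greatest common divisor of $k!$ and the sizes of the $S_n$-orbits on $X_{n,k}$.
\end{conj}

The two formulations agree by Remark~\ref{rmk:Phi}. By Theorems~\ref{thm:factorial} and~\ref{thm:exact}, the conjecture could fail at a prime $p$ only if $s_p(n)>p$ and $k\ge\max\{2p^4,256\}$.

\end{document}
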